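\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PSD}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Auction Design with Correlated Signals:\\ How Much Must Bids Reveal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With independent multidimensional signals and interdependent values, efficient mechanisms typically do not exist. Correlation removes this obstacle, but we show that it does so only through full revelation. Fix a regular allocation rule that uses only part of each signal. For generic priors of any smoothness class, and in every mechanism that implements the rule, almost every type falls under one of two cases. Either her bid reveals her signal up to a set of dimension zero, or the rule satisfies at her signal the local incentive conditions that independence would impose, with integrability holding ex post. Bid spaces and integrable payment rules are arbitrary. Conversely, with full revelation and a generic smooth prior, every allocation rule is exactly implementable. We also answer a question of Jehiel and Mierendorff: with a mix of rational and data-driven bidders, one real bid and a choice among three payment rules generically achieve exact efficiency.
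\smallskip

\noindent\textbf{Keywords}: Correlated Signals, Auctions, Efficiency, Message Spaces, Privacy\\
\textbf{JEL Classification Numbers:} D44, D82, D83
\end{abstract}

\section{Introduction}

In the standard theory of mechanism design, much depends on whether signals are independent. Under independence, an implementable allocation rule must satisfy an integrability condition and a monotonicity condition. With multidimensional signals and interdependent values, the efficient rule typically fails the first \citep{Maskin,JMol}. Under correlation, the designer can let each bidder bet on the reports of the others. With finitely many types, such bets generically remove all incentive constraints \citep{CM,JPZ}. Since independence is exceptional, the impossibility results appear to be exceptional too.

The mechanisms behind this conclusion ask a bidder for everything she knows. Auctions ask for much less. \citet{JM21,JM24} build an impossibility theorem on this difference. They study private values and smooth auctions with one real bid and monotone payments. Many types with the same value but different beliefs must then find the same bid optimal, which generically forces the auction to be second-price. Their data-driven bidders do not bid truthfully in that auction, so efficiency fails. \citet[Section 5.3]{JM21} leave open whether richer mechanisms can implement the efficient rule, or other rules, even virtually. They raise the same question for the standard model with a continuum of types.

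We ask how much bids must reveal when the form of the mechanism is unrestricted. There are finitely many alternatives, and values may be interdependent. A bidder's signal is $\theta_i=(w_i,x_i)$, and the allocation rule to be implemented uses only $w_i$. The mechanism may ask for any part of $x_i$, in any encoding, and bidders may randomize. We say that a bid \emph{conceals} the signal if the posterior probability of a small ball around the true signal vanishes at some polynomial rate. Leaving out a single coordinate conceals the signal, and so does adding a little smooth noise.

Section \ref{sec:bench} sets out two benchmarks. The first is independence. The second is full revelation: for an open and dense set of smooth priors, every measurable allocation rule is exactly implementable by a direct mechanism.

Our main result, in Section \ref{sec:main}, is that any concealment takes us from the second benchmark back to the first. For generic priors, at almost every concealed signal, the rule must satisfy the monotonicity condition for the bidder's own belief and the integrability condition for \emph{all} beliefs. Conversely, when these conditions hold, with monotonicity strict, the bidder need only report $w_i$ and one of finitely many labels. The impossibility theorem of Maskin and of Jehiel and Moldovanu therefore survives generic correlation in every mechanism short of full revelation. In an auction with private and common value components, one number per bidder determines the efficient allocation. Yet every efficient mechanism must extract the entire signal, including components that affect nobody's value.

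The reason is a count of equations. Types with the same $w_i$ receive the same allocation, so among them the mechanism is just a menu of bets. A type who picks a bet satisfies some number of first-order conditions. We show that the types who pick the same bet cannot be a negligible part of the surface that these conditions define. But the bidder must also be unwilling to misreport $w_i$, which is one more equation on that surface. Generically it can hold only if it follows from the other equations whatever the beliefs are. The bets then do nothing to relax the local constraints on $w_i$.

Section \ref{sec:data} settles the question of Jehiel and Mierendorff. Their data-driven bidders act as if values were interdependent, so one might expect full revelation to be needed there too. It is not. For an open and dense set of priors, efficiency is attained by an auction in which each bidder submits one real bid and selects one of three payment rules. With full revelation and a generic smooth prior, every allocation rule can be implemented in their model as well. Section \ref{sec:disc} discusses the scope of the results.

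\subsection*{Related literature}

The closest paper is \citet{JM21,JM24}. From it we take the idea that a bid shared by many beliefs is severely constrained. Their argument concerns the case in which all types with the same $w_i$ are pooled and payments are smooth. Here the designer chooses which types to pool, may tailor this choice to the prior, and need not use smooth payments.

With a continuum of correlated types, \citet{MR} show how to extract almost all rents from a mechanism that is already incentive compatible, and \citet{GH} show that their condition holds on a residual set. \citet{MPZJ} use balanced scoring rules, with at least three agents, to make truth-telling an $\varepsilon$-equilibrium for any decision rule, or to obtain a nearly truthful equilibrium. Our positive results build on these scoring rules and on the finite menus of fee schedules in \citet{MR}. They are exact, but they do not balance the budget.

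The size of message spaces is a classical subject \citep{MountReiter}. \citet{Reichelstein} and \citet{FS} study how much incentives add to it. We find that generically they add either no dimension or every remaining one, apart from borderline cases of monotonicity. Our result also offers a reason to study ex post conditions, which are known to be restrictive \citep{JMMZ}. In \citet{BM} and \citet{JMM}, such restrictions arise because the designer does not know the bidders' beliefs. Here she knows the prior exactly.

On the technical side, Lemma \ref{lem:fill} is a version, for submanifolds, of the absolute continuity of Lebesgue measure along the faces of a convex function \citep{CD}. Deriving Lipschitz bounds from pairs of incentive constraints is familiar from optimal transport \citep{MPW}.

\section{Model}\label{sec:model}

\paragraph{Valuations}
There are bidders $i=1,\dots,I$, with $I\ge2$, and a finite set $O$ of alternatives. Bidder $i$ observes a signal $\theta_i=(w_i,x_i)\in\Theta_i=W_i\times X_i$. The sets $W_i\subset\R^{k_i}$ and $X_i\subset\R^{l_i}$ are compact and convex with nonempty interior, where $k_i\ge1$ and $l_i\ge0$. We put $d_i=k_i+l_i$ and $\Theta=\prod_i\Theta_i$. Bidder $i$'s payoff from alternative $o$ and payment $p_i$ is $v_i^o(\theta)-p_i$, where $v_i^o$ is the restriction to $\Theta$ of a $C^\infty$ function on the ambient space. When $i$ is fixed, we write $t\in T$ for the others' signals.

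\paragraph{Priors}
For $r\in\{0,1,\dots,\infty\}$, let $\F^r$ be the set of strictly positive $C^r$ probability densities on $\Theta$, with the $C^r$ topology. It is a Baire space in which polynomial densities are dense. A set is \emph{residual} if it contains a countable intersection of open dense sets.

\paragraph{Mechanisms and Equilibrium}
A mechanism consists of standard Borel bid spaces $B_i$, a Borel map $q:\prod_iB_i\to\Delta O$, and Borel payment rules $p_i:\prod_iB_i\to\R$. A strategy is a Markov kernel from $\Theta_i$ to $B_i$. A strategy profile is an \emph{equilibrium} if, for each $i$, $\E|p_i(b)|<\infty$ and bidder $i$'s bid almost surely maximizes her interim payoff among the bids with integrable payments. It \emph{implements} a Borel allocation rule $q^*:\Theta\to\Delta O$ if $q(b)=q^*(\theta)$ almost surely. In the mechanisms that we construct, payments are bounded and every type best-responds.

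\begin{defn}
An allocation rule $q^*$ is \emph{regular} if it depends only on $(w_1,\dots,w_I)$ and, for each $i$:
\begin{enumerate}
\item[(R1)] if $w_i\ne w_i'$, then $q^*(w_i,\cdot)$ and $q^*(w_i',\cdot)$ differ on a subset of $T$ of positive measure;
\item[(R2)] for every $g\in C(T)$, the map $w_i\mapsto\int q^*(w_i,t)g(t)\,dt$ is $C^1$ on $W_i$.
\end{enumerate}
\end{defn}

Condition (R1) says that $w_i$ is exactly the part of the signal that the rule uses. Condition (R2) concerns interim allocations only, so $q^*$ itself may jump.

\begin{example}\label{ex}
One object must be assigned to one of the bidders. Signals are $(w_i,x_i)\in[0,1]\times[0,1]^l$ with $l\ge1$. The object is worth $w_i+\chi(\theta)$ to bidder $i$, where the common component $\chi$ is smooth and $\partial\chi/\partial x_i^1>0$ for all $i$. The efficient rule assigns the object to the highest $w_i$, and it is regular. If $\chi=\sum_jx_j^1$, the coordinates $x_i^2,\dots,x_i^l$ affect beliefs but no values.
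\end{example}

\paragraph{Concealment}
Fix an equilibrium and a bidder $i$. Let $\nu_{b_i}$ be the conditional distribution of $\theta_i$ given her bid, and let $\mathbb B(\theta_i,\rho)$ be the open ball of radius $\rho$ around $\theta_i$.

\begin{defn}
For an integer $m\geq1$, the bid $b_i$ \emph{$m$-conceals} $\theta_i$ if $\nu_{b_i}(\mathbb B(\theta_i,\rho))\le m\rho^{1/m}$ for all $\rho>0$. It \emph{conceals} $\theta_i$ if it $m$-conceals $\theta_i$ for some $m$.
\end{defn}

The signals that a given bid does not conceal form a set of Hausdorff dimension zero. Indeed, for every $s>0$, each of them is the center of arbitrarily small balls with $\nu_{b_i}(\mathbb B(\theta_i,\rho))>\rho^s$. By Vitali's covering lemma, the set has finite $s$-dimensional Hausdorff measure.

\section{Two Benchmarks}\label{sec:bench}

\subsection{Independent Signals}

Fix a regular rule $q^*$ and a bidder $i$. For $g\in C(T)$, define
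\[
V_i(\theta_i,\hat w;g)=\int\sum_{o}q^{*o}(\hat w,t)\,v_i^o(\theta_i,t)\,g(t)\,dt .
\]
If $g$ is a density, this is the gross payoff of type $\theta_i$ when she holds belief $g$ and reports $\hat w$. By (R2) and the uniform boundedness principle, the derivatives of $q^*(\hat w,\cdot)$ in $\hat w$ are measures on $T$ that are uniformly bounded and weak$^*$ continuous in $\hat w$. Hence $V_i$ and $\nabla_{\hat w}V_i$ are $C^\infty$ in $\theta_i$, and all these derivatives are jointly continuous in $(\theta_i,\hat w,g)$.

Let $J_i(\theta_i;g)$ be the $d_i\times d_i$ matrix of cross derivatives with respect to the true and the reported signal, evaluated at $\hat w=w_i$:
\[
J_i=\begin{pmatrix}J_i^{ww}&0\\ J_i^{xw}&0\end{pmatrix},\qquad
J_i^{ww}=\frac{\partial^2V_i}{\partial w_i\,\partial\hat w},\qquad
J_i^{xw}=\frac{\partial^2V_i}{\partial x_i\,\partial\hat w}.
\]
Suppose that signals are independent, that $t$ has density $g$, and that $q^*$ is implemented. Then $J_i(\theta_i;g)$ is the Hessian, at the truth, of the gap between the equilibrium payoff and the payoff from a fixed report. It must therefore be symmetric and positive semidefinite. These are the integrability and monotonicity conditions of \citet{Rochet} and \citet{JMol}. Ex post implementation requires them for every density $g$. For a prior $f$, consider the following two conditions at $\theta_i$:
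\begin{enumerate}
\item[(I)] \emph{Ex post integrability:} $J_i(\theta_i;g)$ is symmetric for every $g\in C(T)$.
\item[(M)] \emph{Monotonicity:} $J_i(\theta_i;f(\theta_i,\cdot))$ is positive semidefinite.
\end{enumerate}
Let $\Omega_i(f)$ be the set of signals at which (I) or (M) fails.

In Example \ref{ex} with $g\equiv1$, the first entry of $J_i^{xw}$ is
\[
\frac{d}{d\hat w}\int_{\{\max_{j\ne i}w_j<\hat w\}}\frac{\partial\chi}{\partial x_i^1}(\theta_i,t)\,dt\ \Big|_{\hat w=w_i},
\]
which is positive when $w_i>0$. Thus (I) fails almost everywhere.

\subsection{Full Revelation}

Call a prior \emph{informative} if there is $\kappa>0$ and, for each $i$, a continuous vector-valued function $g_i$ of $w_{-i}$ such that $\beta_i(\theta_i)=\E[g_i\mid\theta_i]$ satisfies
\begin{equation}\label{eq:inf}
|\beta_i(\theta_i)-\beta_i(\theta_i')|\ge\kappa|\theta_i-\theta_i'|\qquad\text{for all }\theta_i,\theta_i'.
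\end{equation}

\begin{prop}\label{prop:full}
Let $2\le r\le\infty$. Informative priors form an open and dense subset of $\F^r$. Under each of them, every Borel allocation rule is implemented by a direct mechanism with bounded payments. Truth-telling is the unique best reply of every type and gives her a nonnegative payoff.
\end{prop}

Proofs not given in the text are in Appendix \ref{app}. The payments combine two bets. One cancels the first-order gain from misreporting. The other is a quadratic scoring rule that outweighs what is left.

\section{Mechanisms that Conceal Signals}\label{sec:main}

\begin{thm}\label{thm:main}
Let $q^*$ be regular and $0\le r\le\infty$. There is a residual set of priors $f\in\F^r$ for which the following statements hold for every bidder $i$.
\begin{enumerate}
\item[(a)] In every equilibrium of every mechanism that implements $q^*$, the probability that $\theta_i\in\Omega_i(f)$ and $b_i$ conceals $\theta_i$ is zero.
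\item[(b)] More generally, let $f_n$ be priors that converge uniformly to $f$. For each $n$ take a mechanism and an equilibrium under $f_n$, such that $\E|p_i(b)|$ is bounded in $n$ and $\E|q(b)-q^*(\theta)|\to0$. Then, for every $m$, the probability that $\theta_i\in\Omega_i(f)$ and $b_i$ $m$-conceals $\theta_i$ tends to zero.
\end{enumerate}
\end{thm}

The mechanism may depend on the prior in any way. No participation or budget constraint is imposed.

\begin{cor}\label{cor}
Consider Example \ref{ex} with $2\le r\le\infty$. For a residual set of priors, efficient mechanisms exist. In every efficient equilibrium of any mechanism, each posterior $\nu_{b_i}$ is almost surely carried by a set of Hausdorff dimension zero. In particular, no equilibrium is efficient if some bidder's strategy is, on some nonempty open set of signals, a $C^1$ map into a Euclidean space of dimension less than $l+1$.
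\end{cor}

\begin{proof}
Only the last claim needs an argument. On a smaller open set the strategy has constant rank, which is at most $l$. There, the posterior has a locally bounded density along a level set that is a manifold of positive dimension. So the bid conceals the signal with positive probability.
\end{proof}

\begin{rem}[Approximate efficiency]
In Example \ref{ex}, fix $m$ and consider all equilibria in which, for some $i$, $\E|p_i(b)|\le m$ and $b_i$ $m$-conceals $\theta_i$ with probability at least $1/m$. Ties are null events, so a vanishing welfare loss implies $\E|q(b)-q^*(\theta)|\to0$. By part (b), the loss is bounded away from zero on a neighborhood of each prior in the residual set. These equilibria are therefore bounded away from efficiency for an open and dense set of priors.
\end{rem}

The next result shows that (I) and (M) are the right conditions, up to the difference between weak and strict monotonicity.

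\begin{prop}\label{prop:labels}
Let $f\in\F^2$ be informative and let $q^*$ be regular. Suppose that, at every signal of bidder $i$, (I) holds and $J_i^{ww}(\theta_i;f(\theta_i,\cdot))$ is positive definite. Then $q^*$ is implemented by a mechanism in which bidder $i$ reports only $w_i$ and one of finitely many labels, while the others report their signals. If $l_i\ge1$, her bid almost surely conceals her signal.
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}

It suffices to treat one bidder. We drop her index, so that $\theta=(w,x)\in W\times X\subset\R^k\times\R^l$ now denotes her own signal. Write $J_f(\theta)=J(\theta;f(\theta,\cdot))$, and let $\PSD$ be the closed cone of symmetric positive semidefinite matrices.

\paragraph*{Configurations}

We first replace mechanisms by objects that live in a compact space. A \emph{contract} is a pair $z=(\mathbf q,P)$, where $\mathbf q:T\to\Delta O$ is measurable and $P$ is a finite signed measure on $T$. Up to a positive factor that depends only on $\theta$, its value to type $\theta$ is
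\[
\phi_f(\theta,z)=\int\sum_o\mathbf q^o(t)v^o(\theta,t)f(\theta,t)\,dt-\int f(\theta,t)\,P(dt).
\]
Let $Z_m$ be the set of contracts for which $P$ has total variation at most $m$. Let $\mathcal N_m$ be the set of probability measures on $W\times X$ that give every open ball of radius $\rho$ mass at most $m\rho^{1/m}$. Both sets are compact and metrizable in the weak$^*$ topology.

A probability measure $\Pi$ on $\mathcal N_m\times Z_m$ induces a distribution $\Gamma$ of pairs $(\theta,z)$: draw $(\nu,z)$ from $\Pi$, and then draw $\theta$ from $\nu$. We call $\Pi$ an \emph{$m$-configuration} for $f$ if the $\theta$-marginal of $\Gamma$ has a density bounded by $m$ and
\begin{equation}\label{eq:IC}
\phi_f(\theta,z)\ge\phi_f(\theta,z')\qquad\text{for all }(\theta,z),(\theta',z')\in\operatorname{supp}\Gamma .
\end{equation}
Its \emph{error} is $\int\|\mathbf q-q^*(w,\cdot)\|_{L^1}\,d\Gamma$. It is \emph{exact} if the error is zero.

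\begin{lem}\label{lem:limit}
Let $f_n\to f$ uniformly, and let $\Pi_n$ be $m$-configurations for $f_n$ whose errors tend to zero. Along a subsequence, $\Pi_n$ converges to an exact $m$-configuration for $f$, and every point of $\operatorname{supp}\Gamma$ is a limit of points of $\operatorname{supp}\Gamma_n$. In any exact configuration, $\mathbf q=q^*(w,\cdot)$ throughout $\operatorname{supp}\Gamma$.
\end{lem}

By (R1), in an exact configuration almost every $\nu$ is carried by a single set $\{w\}\times X$. Since $\nu$ has no atoms, exact configurations do not exist when $l=0$. In Lemmas \ref{lem:gp}--\ref{lem:rank} we therefore assume $l\ge1$.

\paragraph*{Priors of Finite Rank}

Fix a vector $\psi=(\psi_1,\dots,\psi_R)$ of polynomials on $T$. Consider priors $f(\theta,t)=a(\theta)\cdot\psi(t)$, where $a:\R^d\to\R^R$ is a polynomial map. Define vectors in $\R^R$, which do not depend on $a$, by
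\[
V(\theta,\hat w)=\big(V(\theta,\hat w;\psi_j)\big)_{j\le R},\qquad
\mu_h(w,x)=\frac{\partial V}{\partial\hat w_h}\big((w,x),w\big),\quad h=1,\dots,k.
\]
For a subspace $N\subset\R^R$ and $\xi\in\R^R$, let $E_h(w,N,\xi)$ be the set of $x\in\R^l$ such that
\begin{equation}\label{eq:E}
a(w,x)\perp N,\qquad a(w,x)\cdot\big(\mu_h(w,x)-\xi\big)=0,
\end{equation}
and at least one of the vectors $\mu_h-\xi,\ \partial\mu_h/\partial x_1,\dots,\partial\mu_h/\partial x_l$ at $(w,x)$ lies outside $N$. This set depends on $\xi$ only modulo $N$. The first part of \eqref{eq:E} will be the first-order condition for the choice of a bet. The second part will be the first-order condition for the report of $w_h$.

Call a subset of $\R^l$ \emph{$j$-thin} if its projection onto every set of $j$ coordinates is Lebesgue null in $\R^j$. We say that $a$ is in \emph{general position} if, for almost every $w$, the following hold for every subspace $N$, where $c=\dim N$.
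\begin{enumerate}
\item[(G1)] There are only finitely many $x$ such that $a(w,x)\perp N$ and $D_xa(w,x)^\top$ is not injective on $N$.
\item[(G2)] If $c<l$, then $E_h(w,N,\xi)$ is $(l-c)$-thin for all $h$ and $\xi$.
\end{enumerate}

\begin{lem}\label{lem:gp}
For every sufficiently large bound on the degree, almost every polynomial map $a$ is in general position.
\end{lem}

Every polynomial prior has the form $a\cdot\psi$ for some $\psi$, and rescaling $a$ preserves general position. So the priors $a\cdot\psi$ with $a$ in general position are dense in $\F^r$.

\paragraph*{Menus of Bets}

The next lemma concerns a pure betting problem, in which type $x$ values a bet $y\in\R^R$ at $\alpha(x)\cdot y$. Roughly, if the choice of a bet imposes only $c$ equations on the type, then the sets of types who choose the same bet cannot all be negligible in dimension $l-c$.

\begin{lem}\label{lem:fill}
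Let $\alpha:\R^l\to\R^R$ be $C^1$, let $\mathcal K\subset\R^l$ be compact, and let $0\le c<l$. Let $y:\mathcal K\to\R^R$ be continuous. Suppose that, for every $x\in\mathcal K$:
\begin{enumerate}
\item[(i)] $y(x)$ is the unique maximizer of $\alpha(x)\cdot y$ over $y\in y(\mathcal K)$;
\item[(ii)] there are linearly independent $u_1,\dots,u_{R-c}\in\R^R$ such that $y(x)$ maximizes each $u_j\cdot y$ over $y\in y(\mathcal K)$, and $\operatorname{span}(u_1,\dots,u_{R-c})+\operatorname{range}D\alpha(x)=\R^R$.
\end{enumerate}
If every level set of $y$ is $(l-c)$-thin, then $\mathcal K$ is Lebesgue null.
\end{lem}

Together with (G2), this gives the conclusion of the theorem for a dense set of priors, in the following form.

\begin{lem}\label{lem:rank}
Let $f=a\cdot\psi$ be a prior with $a$ in general position. In every exact configuration for $f$, $J_f(\theta)\in\PSD$ holds $\Gamma$-almost surely.
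\end{lem}

\paragraph*{From One Belief to All Beliefs}

\begin{lem}\label{lem:expost}
For a residual set of $f\in\F^r$, the set $\Omega(f)$ coincides with $\{\theta:J_f(\theta)\notin\PSD\}$ up to a Lebesgue null set.
\end{lem}

\paragraph*{Conclusion of the Proof}

Let $\mathcal B_m$ be the set of priors that have an exact $m$-configuration with $\operatorname{dist}(J_f(\theta),\PSD)\ge1/m$ throughout $\operatorname{supp}\Gamma$. Since $J_f(\theta)$ is jointly continuous in $(f,\theta)$, Lemma \ref{lem:limit} shows that $\mathcal B_m$ is closed. By Lemmas \ref{lem:gp} and \ref{lem:rank}, its complement is dense. Hence the priors that lie in no $\mathcal B_m$ and satisfy Lemma \ref{lem:expost} form a residual set. Fix such a prior $f$. Part (a) follows from part (b) applied to a constant sequence, so we prove (b).

Suppose that the probability in (b) is at least $3\eta>0$ along a subsequence. The densities $f_n$ are uniformly bounded above and away from zero. Put $\Omega^\delta=\{\theta:\operatorname{dist}(J_f(\theta),\PSD)\ge\delta\}$. By Lemma \ref{lem:expost}, we can choose $\delta>0$ so that $\Omega(f)\setminus\Omega^\delta$ has probability at most $\eta$ for all $n$.

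In the $n$th equilibrium, average over the others' bids given $t$. Almost every bid $b_i$ then defines a contract $z_{b_i}$ by
\[
\mathbf q_{b_i}(t)=\E[q(b_i,b_{-i})\mid t],\qquad P_{b_i}(dt)=\E[p_i(b_i,b_{-i})\mid t]\,dt .
\]
Given $\theta$, the bid $b_i$ is independent of $(t,b_{-i})$, and the density of $t$ is bounded away from zero. Hence $\E\|P_{b_i}\|$ is bounded in $n$, and $\E\|\mathbf q_{b_i}-q^*(w,\cdot)\|_{L^1}\to0$. Choose $m_0$ so that $\|P_{b_i}\|>m_0$ has probability at most $\eta$ for all $n$. There is then a Borel set $\mathcal E$ of pairs $(\theta,b_i)$, of probability at least $\eta$, on which $\theta\in\Omega^\delta$, $\|P_{b_i}\|\le m_0$, and $b_i$ is a best reply for $\theta$ that $m$-conceals $\theta$.

Let $\mathcal E_{b_i}$ be the section of $\mathcal E$ at $b_i$. The set $B'$ of bids with $\nu_{b_i}(\mathcal E_{b_i})\ge\eta/2$ has probability at least $\eta/2$. For $b_i\in B'$, let $\nu'_{b_i}$ be $\nu_{b_i}$ conditioned on $\mathcal E_{b_i}$. A ball of radius $\rho$ that meets $\mathcal E_{b_i}$ lies in a ball of radius $2\rho$ centered in $\mathcal E_{b_i}$. So $\nu'_{b_i}$ gives every ball of radius $\rho$ mass at most $(2/\eta)m(2\rho)^{1/m}$.

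Let $\Pi_n$ be the law of $(\nu'_{b_i},z_{b_i})$ given $b_i\in B'$. The induced measure $\Gamma_n$ is at most $(2/\eta)^2$ times the law of $(\theta,z_{b_i})$. Inequality \eqref{eq:IC} holds for pairs that come from $\mathcal E$, and hence on $\operatorname{supp}\Gamma_n$ by continuity. Thus the $\Pi_n$ are $m'$-configurations for some $m'\ge1/\delta$ that does not depend on $n$. Their signals lie in the closed set $\Omega^\delta$, and their errors tend to zero. Lemma \ref{lem:limit} gives $f\in\mathcal B_{m'}$, a contradiction. \qed

\section{Data-Driven Bidders}\label{sec:data}

We now turn to the model of \citet{JM21}, allowing any number $I\ge2$ of bidders. One object is for sale, and ex post values take $K\ge2$ levels $0=v^1<\dots<v^K=1$. A signal $\theta_i$ is a point of the probability simplex $\Delta\subset\R^K$, with $\Pr(v_i=v^k\mid\theta)=\theta_i^k$. The expected value is $w_i=\sum_k\theta_i^kv^k$, and efficiency requires that the highest $w_i$ win. Here $\F^r$ refers to densities on $\Delta^I$.

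Each bidder is rational with probability $\lambda$ and data-driven otherwise, independently of everything else. A data-driven bidder learns from past auctions how the others' bids are distributed given her own ex post value. She evaluates a bid $b_i$ by
\begin{equation}\label{eq:novice}
\sum_k\theta_i^k\,\E\big[v^kq_i(b_i,b_{-i})-p_i(b_i,b_{-i})\,\big|\,v_i=v^k\big],
\end{equation}
where $q_i$ is her probability of winning. In a \emph{Data-Driven Equilibrium}, rational types maximize their true interim payoff and data-driven types maximize \eqref{eq:novice}. Both objectives are computed from the equilibrium strategies. Payments depend only on bids.

\begin{thm}\label{thm:data}
Let $0\le r\le\infty$. For an open and dense set of priors in $\F^r$, the following hold.
\begin{enumerate}
\item[(a)] There is an auction with bid spaces $[0,1]\times\{0,+,-\}$, in which the highest number wins, that has a Data-Driven Equilibrium in which every type submits the number $w_i$. This equilibrium is efficient.
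\item[(b)] If $r\ge2$, every Borel allocation rule $q^*(\theta)$ is implemented in a Data-Driven Equilibrium of a mechanism with bid spaces $\Delta\times\{0,+,-\}$.
\end{enumerate}
In both cases payments are bounded, every type expects a nonnegative payoff by her own evaluation, and neither the mechanism nor the strategies depend on $\lambda$. The same holds within the space of symmetric priors.
\end{thm}

The belief of a data-driven type is an average of the beliefs of rational types. So no single bet can be strictly attractive to all rational types and worthless to data-driven types. Two bets can share this task.

\begin{lem}\label{lem:bets}
Fix $i\ne j$. For an open and dense set of priors, and also of symmetric priors, there are continuous functions $g_1,\dots,g_K,g_+,g_-$ on $[0,1]$ and $\delta>0$ such that, for all $h,k\le K$ and all $\theta_i$,
\[
\E[g_h(w_j)\mid v_i=v^k]=\mathbf 1_{\{h=k\}},\quad
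\E[g_\pm(w_j)\mid v_i=v^k]=0,\quad
\max_\pm\E[g_\pm(w_j)\mid\theta_i]\ge\delta .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:data}]
Take a prior for which Lemma \ref{lem:bets} holds for all $i\neq j$, and which is informative (with $W_i=\Delta$) if $r\ge2$. A bid is a report $\hat\omega$ and a label. In (a), the truthful report is $\omega(\theta_i)=w_i$, and we let $p_i^0$ be the second-price payment. In (b), it is $\omega(\theta_i)=\theta_i$, and we let $p_i^0$ be the payment from Proposition \ref{prop:full}. In both cases $\omega$ is linear, and $1+|p_i^0|$ is bounded by a constant $C$. Under $p_i^0$, truthful reporting is optimal for a rational type and gives her a nonnegative payoff.

The allocation depends on the reports only. Suppose that the others report truthfully, and fix $j\ne i$, so that $j$'s report determines $w_j$. Let $Q_k(\hat\omega)$ be the probability that the report $\hat\omega$ wins, conditional on $v_i=v^k$. Let $e_k$ be the $k$th vertex of $\Delta$. Bidder $i$ pays
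\[
\begin{cases}
p_i^0-Mg_\pm(w_j)&\text{with label }\pm,\\[2pt]
\sum_k\big[v^kQ_k(\hat\omega)+|\hat\omega-\omega(e_k)|^2-C-2\big]\,g_k(w_j)&\text{with label }0.
\end{cases}
\]
With label $0$, expression \eqref{eq:novice} equals $C+2-\sum_k\theta_i^k|\hat\omega-\omega(e_k)|^2$. This is at least $C$, and it is maximized at $\hat\omega=\sum_k\theta_i^k\omega(e_k)=\omega(\theta_i)$. With label $\pm$, expression \eqref{eq:novice} is at most $C$, whatever $M$ is. So a data-driven type optimally chooses label $0$ and reports truthfully.

A rational type's payoff from label $0$ is bounded independently of $M$. With a truthful report and the better of the labels $\pm$, she obtains at least $M\delta$. For large $M$ she therefore chooses one of these labels. The bet $Mg_\pm$ does not depend on her report, so truthful reporting is optimal.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Data-Driven Bidders and Interdependent Values}

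The auction in Theorem \ref{thm:data}(a) lies outside the class studied by Jehiel and Mierendorff in two respects. It offers a choice of payment rules, and its payments need not be nonnegative or increasing in the bid. Its exact calibration uses only the distribution of bids given ex post values, which is public in their model. The rest of the prior enters through an inequality.

Theorem \ref{thm:data}(a) is consistent with Theorem \ref{thm:main}. Rational bidders with private values satisfy (I) and (M) under the efficient rule. A data-driven bidder's payoff is linear in her signal under \emph{every} prior. The first-order conditions of all data-driven types with the same $w_i$ thus reduce to finitely many equations, which finitely many bets can satisfy. In this sense these bidders are much easier to handle than rational bidders with interdependent values.

\subsection{Scope of the Results}

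In Theorem \ref{thm:main}, the allocation rule is fixed before the prior, as the efficient rule is. The theorem does not cover rules that adapt to the prior, such as the equilibrium allocation of a given auction. Its genericity refers to all priors, not to the symmetric ones. It concerns what a complete bid reveals, which in a dynamic mechanism is a contingent plan. We do not show that posteriors are point masses, only that they have dimension zero, and part (b) gives no rate.

The positive results construct one equilibrium and do not exclude others. The stakes may be large and the seller may run a deficit. Constant fees would remove an expected deficit without affecting incentives, but might violate participation constraints.

\appendix

\section{Omitted Proofs}\label{app}

Whenever a single bidder is considered, $\theta$ denotes her signal. We write $|A|$ for the Lebesgue measure of a set $A$, and $C$ for constants that may change from line to line.

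\subsection{A Density Lemma}

\begin{lem}\label{lem:dense}
Fix $i\ne j$, a nonconstant linear function $s$ of $\theta_j$, and smooth functions $\alpha_1,\dots,\alpha_H$ of $\theta_i$. For a dense set of $f\in\F^r$, there are polynomials $\gamma_h$ such that
\[
\int\gamma_h(s(\theta_j))f(\theta_i,t)\,dt=\alpha_h(\theta_i)\qquad\text{for all $h$ and $\theta_i$.}
\]
If the signal spaces coincide, the same holds among symmetric priors.
\end{lem}

\begin{proof}
Start from a polynomial prior $f_0=a(\theta_i)\cdot\psi(t)$. The polynomials in $s$ form an infinite-dimensional space. So we can choose $H$ of them, $\tilde\gamma_h$, that are orthonormal in $L^2(T)$ and orthogonal to $1,\psi_1,\dots,\psi_R$. For small $\varepsilon>0$, the function $f=f_0+\varepsilon\sum_h\alpha_h\tilde\gamma_h$ is a prior, and $\gamma_h=\tilde\gamma_h/\varepsilon$ works.

If $f_0$ is symmetric, take the $\tilde\gamma_h$ orthogonal also to the functions $\alpha_1(\theta_j),\dots,\alpha_H(\theta_j)$. Let $\bar\alpha_h$ be the Lebesgue average of $\alpha_h$, and use instead the symmetric perturbation
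\[
\varepsilon\sum_{i'\ne j'}\sum_h\Big(\alpha_h(\theta_{i'})-\tfrac{I-2}{I-1}\bar\alpha_h\Big)\tilde\gamma_h(s(\theta_{j'})).
\]
When it is integrated against $\tilde\gamma_h(s(\theta_j))$, only the terms with $j'=j$ remain. They sum to $\varepsilon\alpha_h(\theta_i)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:full}}

\begin{proof}
Signal spaces are convex, so \eqref{eq:inf} survives $C^1$-small changes of $\beta_i$, with a smaller $\kappa$. This gives openness. Apply Lemma \ref{lem:dense} with $s$ a coordinate of $w_j$ and $\alpha=(1,\theta_i)$. It yields $\beta_i(\theta_i)=(1,\theta_i)/f_i(\theta_i)$, where $f_i$ is the marginal density. Then $\theta_i$ is a Lipschitz function of $\beta_i(\theta_i)$, which is \eqref{eq:inf}. So the condition for each bidder is open and dense, and so is their intersection.

Fix a bidder and define the score $\sigma(\hat\theta,t)=2\beta(\hat\theta)\cdot g(t)-|\beta(\hat\theta)|^2$. It satisfies
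\begin{equation}\label{eq:score}
\E[\sigma(\hat\theta,t)\mid\theta]=|\beta(\theta)|^2-|\beta(\theta)-\beta(\hat\theta)|^2 .
\end{equation}
The gross payoff $u(\theta,\hat\theta)=\int\sum_oq^{*o}(\hat\theta,t)v^o(\theta,t)f(t\mid\theta)\,dt$ is $C^2$ in $\theta$, with bounds that are uniform in $\hat\theta$. By \eqref{eq:inf}, the singular values of $D\beta$ are at least $\kappa$. So there is a bounded Borel function $\xi$ with $D\beta(\hat\theta)^\top\xi(\hat\theta)=\nabla_\theta u(\theta,\hat\theta)|_{\theta=\hat\theta}$. Charge
\[
p(\hat\theta,t)=u(\hat\theta,\hat\theta)+\xi(\hat\theta)\cdot\big(g(t)-\beta(\hat\theta)\big)-M\sigma(\hat\theta,t).
\]
The payoff of type $\theta$ from the report $\hat\theta$ is
\[
M|\beta(\theta)|^2-M|\beta(\theta)-\beta(\hat\theta)|^2+\Big[u(\theta,\hat\theta)-u(\hat\theta,\hat\theta)-\xi(\hat\theta)\cdot\big(\beta(\theta)-\beta(\hat\theta)\big)\Big].
\]
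As a function of $\theta$, the bracket vanishes at $\hat\theta$ together with its gradient. It is therefore at most $C|\theta-\hat\theta|^2$. For $M>C/\kappa^2$, the truth is the unique best report, and it yields $M|\beta(\theta)|^2\ge0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:labels}}

\begin{proof}
The other bidders face the payments of Proposition \ref{prop:full}. These use bidder $i$'s signal only through $w_i$. For bidder $i$, fix $(w^0,x^0)\in W\times X$, put $w_s=w^0+s(\hat w-w^0)$, and define
\[
p^0(\hat w,t)=\sum_oq^{*o}(\hat w,t)v^o(\hat w,x^0,t)-\int_0^1\sum_oq^{*o}(w_s,t)\,\nabla_wv^o(w_s,x^0,t)\cdot(\hat w-w^0)\,ds .
\]
Let $g\in C(T)$. The vector field $w'\mapsto(\nabla_wV)((w',x^0),w';g)$ has Jacobian $\nabla_w^2V+J^{ww}$, which is symmetric by (I). So the field is the gradient of its line integral. It follows that
\[
\nabla_{\hat w}\int p^0(\hat w,t)g(t)\,dt=(\nabla_{\hat w}V)((\hat w,x^0),\hat w;g).
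\]
Since $J^{xw}=0$, we may replace $x^0$ on the right by any $x\in X$. Take $\theta=(w,x)$ and $g=f(\cdot\mid\theta)$. Under $p^0$, the gradient of type $\theta$'s payoff in $\hat w$ is
\[
(\nabla_{\hat w}V)((w,x),\hat w;g)-(\nabla_{\hat w}V)((\hat w,x),\hat w;g)=-J^{ww}(\theta;g)(\hat w-w)+o(|\hat w-w|),
\]
uniformly in $\theta$. By compactness, there is $\rho>0$ such that every type finds $w$ optimal among the reports within distance $\rho$ of $w$.

Choose a finite set of labels $\ell\in W\times X$ such that every $\theta$ has a label with $|\beta(\theta)-\beta(\ell)|\le\kappa\rho/4$. Label $\ell$ permits the reports $\hat w$ within $\rho/2$ of its own $w$-component. It carries the payment $p^0(\hat w,t)-M\sigma(\ell,t)$.

The label that minimizes $|\beta(\theta)-\beta(\ell)|$ is within $\rho/4$ of $\theta$, so it permits the truthful report. By \eqref{eq:score}, a label farther than $\rho/2$ from $\theta$ costs at least $3M\kappa^2\rho^2/16$ more through the score. For large $M$ it is never optimal. The remaining labels permit only reports within $\rho$ of $w$. Hence the truthful report with the minimizing label is optimal. Given such a bid, $x$ almost surely has a bounded density on $X$, so the bid conceals the signal if $l\ge1$.
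\end{proof}

\subsection{Proof of Lemma \ref{lem:limit}}

\begin{proof}
By compactness, $\Pi_n\to\Pi$ weakly along a subsequence. For continuous $\zeta$, the map $(\nu,z)\mapsto\int\zeta(\theta,z)\,\nu(d\theta)$ is continuous, so $\Gamma_n\to\Gamma$ weakly. The density bound is preserved, and every point of $\operatorname{supp}\Gamma$ is a limit of points of $\operatorname{supp}\Gamma_n$. The function $\phi_f(\theta,z)$ is jointly continuous in $(f,\theta,z)$ for $z\in Z_m$, so \eqref{eq:IC} is preserved.

By (R2), the function $(\theta,z)\mapsto\|\mathbf q-q^*(w,\cdot)\|_{L^1}$ is a supremum of continuous functions. It is thus lower semicontinuous, and the error of $\Pi$ is zero. Its zero set is closed, which gives the last claim.
\end{proof}

\subsection{Proof of Lemma \ref{lem:gp}}

\begin{proof}
Put $L=R^2+R+1$. Let $\mathcal A$ be the space of polynomial maps whose degree is at most a given number, which is at least $2L$. The values and first derivatives of $a\in\mathcal A$ at $L$ distinct points can be prescribed freely. Fix $w$, $c$ and $h$. The subspaces $N$ of dimension $c$ form a manifold of dimension at most $R^2$.

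\textbf{Step 1: (G1).} We may assume $c\ge1$. Consider the tuples $(a,N,(x^j,\xi^j)_{j\le L})$ with distinct points $x^j\in\R^l$ and unit vectors $\xi^j\in N$ such that
\[
a(w,x^j)\perp N,\qquad D_xa(w,x^j)^\top\xi^j=0 .
\]
Each $j$ contributes $l+c-1$ variables and $c+l$ equations. The equations are linear in $a$ and independent. So the tuples form a manifold of dimension at most $\dim\mathcal A+R^2-L<\dim\mathcal A$, whose projection to $\mathcal A$ is null. For $a$ outside this projection, every $N$ has fewer than $L$ points of the kind described in (G1).

\textbf{Step 2: (G2).} Let $c<l$. Split $E_h(w,N,\xi)$ into the part $E'$ where $\mu_h-\xi\notin N$ and the remainder $E''$. Consider the tuples $(a,N,\xi,x^1,\dots,x^L)$ with distinct points that all lie in $E'$, or all lie in $E''$. We claim that, locally, these tuples satisfy $L(c+1)$ smooth equations with independent differentials.

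For $E'$, take the equations \eqref{eq:E} at each $x^j$. They are linear in $a$, and they are independent because $\mu_h(w,x^j)-\xi\notin N$.

For $E''$, take the $Lc$ equations $a(w,x^j)\perp N$. At each $x^j$, some partial derivative of $\mu_h$ in $x$ lies outside $N$. So there is a locally defined smooth vector $n^j(N)\in N^\perp$ such that $n^j\cdot\mu_h(w,\cdot)$ has nonzero gradient at $x^j$. Add the $L$ equations $n^j(N)\cdot(\mu_h(w,x^j)-\xi)=0$, which hold on $E''$. The first group is independent in $a$. The second group does not involve $a$ and is independent in $(x^1,\dots,x^L)$. This proves the claim.

The tuples are thus covered by countably many smooth manifolds of dimension at most
\[
\dim\mathcal A+R^2+R+L(l-c-1)<\dim\mathcal A+L(l-c).
\]
By Sard's theorem, almost every $a$ is a regular value of the projections of all these manifolds to $\mathcal A$. For such $a$, the tuples $(N,\xi,x^1,\dots,x^L)$ are covered by countably many manifolds of dimension less than $L(l-c)$. Let $\pi$ be a projection onto $l-c$ coordinates. The resulting points $(\pi x^1,\dots,\pi x^L)$ form a null set in $\R^{L(l-c)}$. For every $N$ and $\xi$, this null set contains all points of $\pi(E')^L$ and of $\pi(E'')^L$ with distinct entries. The sets $\pi(E')$ and $\pi(E'')$ are $\sigma$-compact, so they must be null.

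\textbf{Step 3.} We have shown that for every $w$, the conclusions of Steps 1 and 2 hold for almost every $a$. The pairs $(a,w)$ at which the conclusion of Step 1 fails form a $\sigma$-compact set. The set of $(a,w,N,\xi,\pi x)$ with $x\in E_h(w,N,\xi)$ is also $\sigma$-compact, so $|\pi(E_h(w,N,\xi))|$ is a Borel function of $(a,w,N,\xi)$. The pairs at which (G2) fails therefore form an analytic set, which is Lebesgue measurable. Fubini's theorem completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:fill}}

\begin{proof}
\textbf{Step 1: Localization.} The tuples $(x,u_1,\dots,u_{R-c})$ with $x\in\mathcal K$ such that $y(x)$ maximizes each $u_j\cdot y$ form a closed set. Fix one that satisfies the rest of (ii). By Lindel\"of's theorem, it suffices to find a compact neighborhood of it in this closed set whose projection to $\mathcal K$ is null.

Split the coordinates as $x=(x',x'')\in\R^{l-c}\times\R^c$ so that the matrix $[u_1,\dots,u_{R-c},D_{x''}\alpha(x)]$ is invertible at the given tuple. Take a small box $Q'\times Q''$ around $x$, and a small compact neighborhood of the tuple in which $x$ stays in the box. We can arrange that all matrices $[u_1,\dots,u_{R-c},D_{x''}\alpha(\tilde x)]$, with the $u_j$ from the neighborhood and $\tilde x$ in the box, lie in a convex set of matrices on which $|\det|\ge\kappa_0>0$. Replace $\mathcal K$ by the projection of this neighborhood. The hypotheses continue to hold. Write $\pi x=x'$.

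\textbf{Step 2: Finite menus.} Let $Y_n\subset y(\mathcal K)$ be a finite $1/n$-net. For $\bar y\in Y_n$, put
\[
\mathcal C_{\bar y}=\{u\in\R^R:u\cdot\bar y\ge u\cdot y'\text{ for all }y'\in Y_n\},\qquad
\mathcal K_{\bar y}=\{x\in\mathcal K:\alpha(x)\in\mathcal C_{\bar y}\}.
\]
The convex cones $\mathcal C_{\bar y}$ overlap only in hyperplanes, and the compact sets $\mathcal K_{\bar y}$ cover $\mathcal K$.

Each $\mathcal C_{\bar y}$ contains vectors $u_1,\dots,u_{R-c}$ from the neighborhood in Step 1. For fixed $x'\in Q'$, consider
\[
\Phi(s,x'')=\sum_js_ju_j+\alpha(x',x''),\qquad (s,x'')\in[0,1]^{R-c}\times Q''.
\]
Its derivative lies in a convex set of invertible matrices. So $\Phi$ is injective, and its Jacobian is at least $\kappa_0$ in absolute value. Its values lie in a fixed ball $\mathbb B$, and they lie in $\mathcal C_{\bar y}$ when $(x',x'')\in\mathcal K_{\bar y}$. Hence the section of $\mathcal K_{\bar y}$ at $x'$ has $c$-dimensional measure at most $|\mathcal C_{\bar y}\cap\mathbb B|/\kappa_0$. (For $c=0$ this is counting measure.) Integrating over $x'$ and summing over $\bar y$, we obtain
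\begin{equation}\label{eq:vol}
|\mathcal K|\le\frac{|\mathbb B|}{\kappa_0}\,\max_{\bar y\in Y_n}|\pi(\mathcal K_{\bar y})| .
\end{equation}

\textbf{Step 3: The limit.} Let $y_n$ attain the maximum in \eqref{eq:vol}, and pass to a subsequence with $y_n\to y^*\in y(\mathcal K)$. If $x$ is a limit point of points $x_n\in\mathcal K_{y_n}$, then $y^*$ maximizes $\alpha(x)\cdot y$ over $y(\mathcal K)$. By (i), $y(x)=y^*$. So $\mathcal K_{y_n}$ eventually lies in every neighborhood of the level set $\{y=y^*\}$. The image of this level set under $\pi$ is compact and null. Therefore $|\pi(\mathcal K_{y_n})|\to0$, and $|\mathcal K|=0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:rank}}

\begin{proof}
By Lemma \ref{lem:limit} and (R1), every contract in the support has the form $(q^*(\hat w,\cdot),P)$ for a unique $\hat w$. The measure $P$ affects payoffs only through the vector $\int\psi\,dP\in\R^R$, which we again call $P$. We may thus write $z=(\hat w,P)\in W\times\R^R$ and
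\[
\phi(\theta,z)=a(\theta)\cdot\big(V(\theta,\hat w)-P\big).
\]
Let $G$ be the support of $\Gamma$ in these variables. It is compact, and \eqref{eq:IC} and $\hat w=w$ hold on it.

\textbf{Step 1: Good points.} For a contract $z=(w,P)$, put
\[
S_z=\{x:((w,x),z)\in G\},\qquad N_z=\{a(w,x):x\in S_z\}^\perp .
\]
Fix a Borel set of full measure of values of $w$ that satisfy (G1) and (G2). Call $((w,x),z)\in G$ \emph{good} if $w$ lies in this set, $x$ is not isolated in $S_z$, and $D_xa(w,x)^\top$ is injective on $N_z$. Since $G$ is compact, the good points form a Borel set and $\dim N_z$ is a Borel function.

For almost every $w$, each $S_z$ contains only countably many points that are not good, by (G1). The $\theta$-marginal of $\Gamma$ has a density, and the measures $\nu$ have no atoms. So $\Gamma$-almost every point is good.

At a good point, $\dim N_z<l$. Indeed, injectivity gives $\dim N_z\le l$. With equality, the projection of $a(w,\cdot)$ onto $N_z$ would be a local diffeomorphism at $x$. It vanishes on $S_z$, so $x$ would be isolated.

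\textbf{Step 2: Contracts are piecewise Lipschitz in the signal.} A \emph{marking} of $(\theta,z)\in G$ is a tuple $\tau=(\theta,z,x^1,\dots,x^R)$ with all $x^j\in S_z$. The markings form a compact set. Call $\tau$ \emph{nondegenerate} if the linear map
\[
\xi\mapsto\big(D_xa(\theta)^\top\xi,\ a(w,x^1)\cdot\xi,\ \dots,\ a(w,x^R)\cdot\xi\big)
\]
is injective on $\R^R$. Every good point has a nondegenerate marking: choose the $x^j$ so that the vectors $a(w,x^j)$ span $N_z^\perp$.

For two markings $\tau$ and $\tau'$, inequality \eqref{eq:IC} gives
\[
a(w,x^j)\cdot(P-P')\le C|w-w'|,\qquad a(w',x'^j)\cdot(P'-P)\le C|w-w'| .
\]
Hence $|a(w,x^j)\cdot(P-P')|\le C|w-w'|+C|\tau-\tau'|\,|P-P'|$. Near a nondegenerate marking, the linear maps above are uniformly injective and the last term can be absorbed. So every nondegenerate marking has a compact neighborhood $\mathcal T$, within the set of markings, such that
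\begin{equation}\label{eq:A}
|P-P'|\le C\big(|w-w'|+|D_xa(\theta)^\top(P-P')|\big)\qquad\text{for all }\tau,\tau'\in\mathcal T .
\end{equation}
Countably many such neighborhoods cover the nondegenerate markings.

For $\theta\in\R^d$, let $U(\theta)$ be the maximum of $\phi(\theta,z)$ over the contracts that occur in $G$. The second derivatives of $\phi$ in $\theta$ are locally bounded, uniformly in $z$, so $U$ is locally semiconvex. By Alexandrov's theorem \citep[Theorem 14.25]{Villani}, $U$ is twice differentiable almost everywhere. This means that $U$ has a second-order expansion with a symmetric Hessian $\nabla^2U$, which is also the derivative of $\nabla U$ relative to the set where $\nabla U$ exists. At each such point in $W\times X$, the difference quotients of $\nabla U$ are bounded. So these points are covered by countably many measurable sets on which $\nabla U$ is Lipschitz.

If $(\theta,z)\in G$ and $U$ is differentiable at $\theta$, then
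\begin{equation}\label{eq:env}
\nabla U(\theta)=\nabla_\theta\phi(\theta,z).
\end{equation}
For two such points, $\nabla_xU(\theta)-\nabla_xU(\theta')=-D_xa(\theta)^\top(P-P')+O(|\theta-\theta'|)$. If both have markings in $\mathcal T$, then \eqref{eq:A} yields
\begin{equation}\label{eq:B}
|P-P'|\le C\big(|\theta-\theta'|+|\nabla U(\theta)-\nabla U(\theta')|\big).
\end{equation}

Now suppose that the lemma is false. By countable additivity and inner regularity, there is a compact set $G'$ of good points with $\Gamma(G')>0$ and the following properties. All its points have markings in one $\mathcal T$, and they share one value $c<l$ of $\dim N_z$. On the projection $A$ of $G'$ to the signal space, $J_f\notin\PSD$, $U$ is twice differentiable, and $\nabla U$ is Lipschitz.

We have $|A|>0$. By \eqref{eq:B}, $G'$ is the graph of a Lipschitz map $z(\theta)=(w,P(\theta))$ on $A$. Extend $P$ to a Lipschitz map on $\R^d$. Let $A'\subset A$ be the set of density points of $A$ at which $P$ is differentiable. By the theorems of Lebesgue and Rademacher, $|A'|=|A|$.

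\textbf{Step 3: First-order conditions.} Fix $\theta=(w,x)\in A'$. Put $z=z(\theta)$ and $\xi_h=\partial P(\theta)/\partial w_h$. For every $\tilde x\in S_z$, the function $\theta'\mapsto\phi((w,\tilde x),z(\theta'))$ attains its maximum over $A$ at the density point $\theta$. Its gradient therefore vanishes there. This gives
\begin{equation}\label{eq:foc}
\operatorname{range}D_xP(\theta)\subset N_z,\qquad a(w,\tilde x)\cdot\big(\mu_h(w,\tilde x)-\xi_h\big)=0\quad\text{for all }\tilde x\in S_z\text{ and all }h.
\end{equation}
In particular, $z$ determines $\xi_h$ modulo $N_z$. So the set
\[
E(z)=\bigcup_{h\le k}E_h(w,N_z,\xi_h)
\]
depends only on $z$. By (G2), it is $(l-c)$-thin.

\textbf{Step 4: Second-order conditions.} We claim that $x\in E(z)$. Suppose not. The equations \eqref{eq:E} hold at $x$, by the definition of $N_z$ and by \eqref{eq:foc}. So, for every $h$, the vector $\mu_h(\theta)-\xi_h$ and all vectors $\partial\mu_h(\theta)/\partial x_j$ must lie in $N_z$. The entries of $J_f^{xw}(\theta)$ are $a(\theta)\cdot\partial\mu_h(\theta)/\partial x_j$, so $J_f^{xw}(\theta)=0$. Moreover, for every $u'=(u'_w,u'_x)\in\R^d$, the vector
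\[
e(u')=\sum_hu'_{w,h}\,\mu_h(\theta)-DP(\theta)u'
\]
lies in $N_z$.

The function $U-\phi(\cdot,z)$ has a minimum at $\theta$, so $H=\nabla^2U(\theta)-\nabla^2_\theta\phi(\theta,z)\in\PSD$. Differentiate \eqref{eq:env} along $A$ at the density point $\theta$. For all $u,u'\in\R^d$, this gives
\begin{equation}\label{eq:H}
u^\top Hu'=\big(Da(\theta)u\big)\cdot e(u')+u^\top J_f(\theta)u' .
\end{equation}
Since $D_xa(\theta)^\top$ is injective on $N_z$, the map $D_xa(\theta)$ followed by projection onto $N_z$ is onto. So there is a linear map $u_w\mapsto u=(u_w,u_x)$, defined on all of $\R^k$, with $Da(\theta)u\perp N_z$. For $u$ and $u'$ of this form, \eqref{eq:H} reads $u^\top Hu'=u_w^\top J_f^{ww}(\theta)u'_w$. Thus $J_f^{ww}(\theta)$ is symmetric and positive semidefinite. Together with $J_f^{xw}(\theta)=0$, this gives $J_f(\theta)\in\PSD$, contrary to the choice of $A$.

\textbf{Step 5: Contradiction.} By Fubini's theorem, there are $w$ and a compact set $\mathcal K\subset\R^l$ with $|\mathcal K|>0$ and $\{w\}\times\mathcal K\subset A'$. We check the hypotheses of Lemma \ref{lem:fill} for $\alpha=a(w,\cdot)$ and $y=-P(w,\cdot)$.

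The contracts $z(w,x)$ all have the same allocation. So \eqref{eq:IC} says that $y(x)$ maximizes $\alpha(\tilde x)\cdot y$ over $y(\mathcal K)$ for every $\tilde x\in S_{z(w,x)}$, and in particular for $\tilde x=x$. Suppose that $y(x')$ is another maximizer for $x$. Then both $\phi(\cdot,z(w,x))$ and $\phi(\cdot,z(w,x'))$ touch $U$ from below at $(w,x)$, so they have the same gradient there. Hence $D_xa(w,x)^\top(y(x)-y(x'))=0$, and \eqref{eq:A} gives $y(x')=y(x)$. This is (i).

For (ii), take a basis of $N_z^\perp$ that consists of vectors $\alpha(\tilde x)$ with $\tilde x\in S_z$, where $z=z(w,x)$. The spanning condition is equivalent to the injectivity of $D_xa(w,x)^\top$ on $N_z$.

By Step 4, each level set of $y$ lies in one of the sets $E(z)$, so it is $(l-c)$-thin. Lemma \ref{lem:fill} gives $|\mathcal K|=0$, a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{lem:expost}}

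\begin{proof}
Put $\Lambda(\theta;g)=J(\theta;g)-J(\theta;g)^\top$. This is linear and continuous in $g$. The two sets differ only at signals where $\Lambda(\theta;f(\theta,\cdot))=0$ but $\Lambda(\theta;g)\ne0$ for some $g$, which we may take to be a monomial. Fix a monomial $g$ and an integer $m$, and let
\[
\mathcal Z(f)=\{\theta:|\Lambda(\theta;g)|\ge1/m,\ \Lambda(\theta;f(\theta,\cdot))=0\}.
\]
It suffices to show that $\{f:|\mathcal Z(f)|\ge1/m\}$ is closed and has empty interior. If $f_n\to f$, then $\limsup_n\mathcal Z(f_n)\subset\mathcal Z(f)$, which gives closedness. The sets $\mathcal Z(f+\varepsilon g)$ are disjoint for distinct $\varepsilon$, and they do not change when $f+\varepsilon g$ is normalized to a density. So only finitely many of them have measure at least $1/m$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:bets}}

\begin{proof}
For a continuous function $g$, put $\alpha_g(\theta)=\int g(w_j)f(\theta,t)\,dt$. Then
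\[
\E[g(w_j)\mid\theta]=\frac{\alpha_g(\theta)}{f_i(\theta)},\qquad
\E[g(w_j)\mid v_i=v^k]=\frac{\int\theta^k\alpha_g(\theta)\,d\theta}{\E[\theta^k]} .
\]

\textbf{Openness.} After a small change of $f$, the matrix $\big(\E[g_h(w_j)\mid v_i=v^k]\big)_{h,k}$ stays close to the identity. So suitable linear combinations of the $g_h$ restore the first condition. Subtracting small multiples of these from $g_\pm$ restores the second. The third then holds with $\delta/2$.

\textbf{Density.} Take two nonzero smooth functions $\zeta_\pm\ge0$ on $\Delta$ with disjoint supports. The functions $\theta^1,\dots,\theta^K$ are linearly independent on every nonempty relatively open subset of $\Delta$. So the matrices $\big(\int\theta^h\theta^k\zeta_\pm\big)_{h,k}$ are invertible, and there are linear functions $\ell_\pm$ with $\int\theta^k\ell_\pm\zeta_\pm=\int\theta^k$ for all $k$. Put $\alpha_\pm=1-\ell_\pm\zeta_\pm$. Then $\int\theta^k\alpha_\pm=0$ for all $k$, and at every point at least one of $\alpha_+$ and $\alpha_-$ equals $1$.

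Apply Lemma \ref{lem:dense} with $s=w_j$ and the functions $\theta^1,\dots,\theta^K,\alpha_+,\alpha_-$. The polynomials that correspond to $\alpha_\pm$ serve as $g_\pm$. Since $\big(\int\theta^h\theta^k\big)_{h,k}$ is invertible, linear combinations of the other $K$ polynomials serve as $g_1,\dots,g_K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bergemann and Morris(2005)]{BM} Bergemann, D. and S. Morris (2005): ``Robust Mechanism Design,'' \emph{Econometrica}, 73, 1771--1813.

\bibitem[Caravenna and Daneri(2010)]{CD} Caravenna, L. and S. Daneri (2010): ``The Disintegration of the Lebesgue Measure on the Faces of a Convex Function,'' \emph{Journal of Functional Analysis}, 258, 3604--3661.

\bibitem[Cr\'emer and McLean(1988)]{CM} Cr\'emer, J. and R. P. McLean (1988): ``Full Extraction of the Surplus in Bayesian and Dominant Strategy Auctions,'' \emph{Econometrica}, 56, 1247--1257.

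\bibitem[Fadel and Segal(2009)]{FS} Fadel, R. and I. Segal (2009): ``The Communication Cost of Selfishness,'' \emph{Journal of Economic Theory}, 144, 1895--1920.

\bibitem[Gizatulina and Hellwig(2017)]{GH} Gizatulina, A. and M. Hellwig (2017): ``The Generic Possibility of Full Surplus Extraction in Models with Large Type Spaces,'' \emph{Journal of Economic Theory}, 170, 385--416.

\bibitem[Jehiel et al.(2012)]{JMM} Jehiel, P., M. Meyer-ter-Vehn, and B. Moldovanu (2012): ``Locally Robust Implementation and Its Limits,'' \emph{Journal of Economic Theory}, 147, 2439--2452.

\bibitem[Jehiel et al.(2006)]{JMMZ} Jehiel, P., M. Meyer-ter-Vehn, B. Moldovanu, and W. R. Zame (2006): ``The Limits of Ex Post Implementation,'' \emph{Econometrica}, 74, 585--610.

\bibitem[Jehiel and Mierendorff(2021)]{JM21} Jehiel, P. and K. Mierendorff (2021): ``Auction Design with Data-Driven Misspecifications,'' arXiv:2107.00640.

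\bibitem[Jehiel and Mierendorff(2024)]{JM24} Jehiel, P. and K. Mierendorff (2024): ``Auction Design with Data-Driven Misspecifications: Inefficiency in Private Value Auctions with Correlation,'' \emph{Theoretical Economics}, 19, 1543--1579.

\bibitem[Jehiel and Moldovanu(2001)]{JMol} Jehiel, P. and B. Moldovanu (2001): ``Efficient Design with Interdependent Valuations,'' \emph{Econometrica}, 69, 1237--1259.

\bibitem[Johnson et al.(1990)]{JPZ} Johnson, S., J. W. Pratt, and R. J. Zeckhauser (1990): ``Efficiency Despite Mutually Payoff-Relevant Private Information: The Finite Case,'' \emph{Econometrica}, 58, 873--900.

\bibitem[Maskin(1992)]{Maskin} Maskin, E. (1992): ``Auctions and Privatization,'' in \emph{Privatization}, ed. by H. Siebert, T\"ubingen: Mohr, 115--136.

\bibitem[McAfee and Reny(1992)]{MR} McAfee, R. P. and P. J. Reny (1992): ``Correlated Information and Mechanism Design,'' \emph{Econometrica}, 60, 395--421.

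\bibitem[McCann et al.(2012)]{MPW} McCann, R. J., B. Pass, and M. Warren (2012): ``Rectifiability of Optimal Transportation Plans,'' \emph{Canadian Journal of Mathematics}, 64, 924--934.

\bibitem[Miller et al.(2007)]{MPZJ} Miller, N. H., J. W. Pratt, R. J. Zeckhauser, and S. Johnson (2007): ``Mechanism Design with Multidimensional, Continuous Types and Interdependent Valuations,'' \emph{Journal of Economic Theory}, 136, 476--496.

\bibitem[Mount and Reiter(1974)]{MountReiter} Mount, K. and S. Reiter (1974): ``The Informational Size of Message Spaces,'' \emph{Journal of Economic Theory}, 8, 161--192.

\bibitem[Reichelstein(1984)]{Reichelstein} Reichelstein, S. (1984): ``Incentive Compatibility and Informational Requirements,'' \emph{Journal of Economic Theory}, 34, 32--51.

\bibitem[Rochet(1987)]{Rochet} Rochet, J.-C. (1987): ``A Necessary and Sufficient Condition for Rationalizability in a Quasi-Linear Context,'' \emph{Journal of Mathematical Economics}, 16, 191--200.

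\bibitem[Villani(2009)]{Villani} Villani, C. (2009): \emph{Optimal Transport: Old and New}, Berlin: Springer.

\end{thebibliography}

\end{document}
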